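# A short proof of well-posedness for the hyperbolic Ericksen–Leslie system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang and Luo proved that the incompressible Ericksen–Leslie system with inertia has a unique local solution for large data and, in the damped case, a global solution for small data. We give a short proof. We extend the equations off the unit sphere so that the Leslie dissipation becomes a pointwise inequality valid for every director. The constraint then plays no part in the energy estimates, and one Fourier truncation produces both the local and the global solution. The proof works in every dimension $n\ge2$ and needs one derivative fewer than the original theorem.

## 1. The theorem and what is new

We work on $\mathbb R^n$, $n\ge2$. For a velocity $u$ and a director $d$, write $\dot f=\partial_tf+u\cdot\nabla f$ and
$$G=\nabla u,\quad F=\nabla d,\quad A=\tfrac12(G+G^T),\quad \Omega=\tfrac12(G-G^T),\quad N=\dot d-\Omega d .$$
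Our conventions are $(\nabla u)_{ij}=\partial_ju_i$, $(\operatorname{div}S)_i=\sum_j\partial_jS_{ij}$ and $(a\otimes b)_{ij}=a_ib_j$. The vector written $\mathrm{Bd}$ in [1] is our $-\Omega d$. The system, with inertia $\rho>0$, is
$$
\begin{aligned}
\dot u+\nabla p&=\operatorname{div}\big(\tfrac{\mu_4}2G+\sigma(d,A,N)-F^TF\big),&\operatorname{div}u&=0,\\
\rho\,\ddot d&=\Delta d+\gamma d+\lambda_1N+\lambda_2Ad,&|d|&=1,
\end{aligned}\tag{1}
$$
where $\gamma=|F|^2-\rho|\dot d|^2-\lambda_2\,d\cdot Ad$ and
$$\sigma(d,A,N)=\mu_1(d\cdot Ad)\,d\otimes d+(\mu_2N+\mu_5Ad)\otimes d+d\otimes(\mu_3N+\mu_6Ad).$$
The coefficients satisfy
$$\mu_1\ge0,\qquad\mu_4>0,\qquad\lambda_1=\mu_2-\mu_3,\qquad\lambda_2=\mu_5-\mu_6=-(\mu_2+\mu_3),\tag{2}$$
and one of the following conditions:

- **(H1)** $\lambda_1<0$ and $\mu_5+\mu_6+\lambda_2^2/\lambda_1\ge0$.
- **(H2)** $\lambda_1=0$ and $(1-\delta)\mu_4(\mu_5+\mu_6)\ge2\lambda_2^2$ for some $\delta\in(0,1)$.

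Let $\langle f_1,f_2\rangle_k=\sum_{|\alpha|\le k}\int\partial^\alpha f_1\cdot\partial^\alpha f_2$ be the inner product of $H^k$, with norm $\|\cdot\|_k$. Fix an integer $s>n/2$; in particular $s\ge2$. A *solution* on $[0,T)$ is a distributional solution with
$$u,\ \dot d,\ \nabla d\in L^\infty(0,T;H^s),\qquad\nabla u\in L^2(0,T;H^s).\tag{3}$$
Throughout, $n$, $s$, $\rho$ and the coefficients are fixed, and all constants may depend on them.

**Theorem.** *Assume (2) and either (H1) or (H2). Let $u_0,v_0,\nabla d_0\in H^s$, with $\operatorname{div}u_0=0$, $|d_0|=1$ and $d_0\cdot v_0=0$. Put $E_0=\|u_0\|_s^2+\rho\|v_0\|_s^2+\|\nabla d_0\|_s^2$.*

*(I) There is $T>0$, depending on the data only through $E_0$, such that (1) has a unique solution on $[0,T)$ with $(u,\dot d,d)|_{t=0}=(u_0,v_0,d_0)$. It satisfies*
$$\sup_{0\le t<T}\big(\|u\|_s^2+\rho\|\dot d\|_s^2+\|\nabla d\|_s^2\big)+\frac{\mu_4}2\int_0^T\|\nabla u\|_s^2\,dt\le C_*E_0,\tag{4}$$
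*with $C_*$ independent of the data.*

*(II) Under (H1) there is $\varepsilon_0>0$ such that, if $E_0\le\varepsilon_0$, the same holds with $T=\infty$.*

For $s>n/2+1$ this is Theorem 1.1 of Jiang and Luo [1]. The $T$ and $\varepsilon_0$ constructed in [1, §§7–8] depend on $\rho$, as ours do. Part (II) of their statement lists $u\in L^2(0,\infty;H^{s+1})$. This must be read as $\nabla u\in L^2(0,\infty;H^s)$, which is what they prove. The appendix shows that $u$ itself need not lie in $L^2(0,\infty;L^2)$.

### Previous work

The main obstacle is the term $-\lambda_2\,d\cdot Ad$ in $\gamma$. It is linear in $\nabla u$, so its contribution to the energy balance has the same order as the dissipation. That contribution vanishes when $d\cdot\dot d=0$, but truncating the equations destroys this constraint.

An earlier preprint of Jiang and Luo [2] truncates (1) directly. It requires $s>n/2+2$. For a general Leslie stress it also requires large viscosity and small data, even for local existence.

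The proof in [1] removes these restrictions by keeping the iterates on the sphere. It has four stages:

1. An a priori $H^s$ estimate, using the constraint.
2. A well-posedness theorem for the director equation with prescribed velocity. This needs a truncation, a second $H^s$ estimate and a passage to the limit.
3. An outer iteration between that equation and a variable-coefficient Stokes problem. This needs a third estimate, a lower bound on the life spans of the iterates and another passage to the limit.
4. A fourth estimate and a continuation argument for (II).

I know of no other proof of the full theorem. The later papers [3, 4, 5] obtain small global solutions for special undamped cases, which is a different problem. Short-time results for inertial models on periodic and bounded domains are in [6].

### What is new

**An extension that keeps the dissipation.** We replace $d$ in the coefficients by $e=2d/(1+|d|^2)$, and add the single term $-\lambda_2(e\cdot\dot d)\,e\otimes e$ to the stress. On the sphere nothing changes. Off the sphere, the added term cancels the troublesome contribution exactly, and all coefficients remain bounded. Stages 2 and 3 are replaced by one ordinary differential equation, which has global solutions in case (II).

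**One bound for all nonlinear errors.** The Leslie terms are treated as one matrix, so one commutator inequality replaces their term-by-term expansion. The $H^s$ energy identity has four error terms, and all obey the same bound. We need neither differentiated forms of $|d|=1$ nor the cancellation between the elastic stress and the transport of $d$.

The other ingredients are known. Reformulating the system so that approximations retain the dissipation is an idea of Wang, Zhang and Zhang [7] for $\rho=0$. Jiang and Luo [1, §1.2] point out that the projection used there does not seem to work for $\rho>0$. Recovering the constraint from a wave equation for $|d|^2-1$ is standard for wave maps, and the cross term $I$ below is standard for damped waves. Both appear in [1]. Using viscosity to reach $s>n/2$ follows the treatment of non-resistive MHD in [8]. The proof uses only textbook facts and no result of these papers.

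## 2. Extending the system off the sphere

The rescaling $(u,d,p)\mapsto(\ell u,d,\ell^2p)(\ell^2t,\ell x)$ replaces $\rho$ by $\rho/\ell^2$ and fixes the other coefficients. It changes the norms in the theorem by factors bounded above and below in terms of $\ell$. **We may therefore assume $\rho=1$.**

For $d\in\mathbb R^n$ put
$$e=\frac{2d}{1+|d|^2}.$$
Then $|e|\le1$, all derivatives of the map $d\mapsto e$ are bounded, and $e=d$ when $|d|=1$.

Let $Z=(G,v)\in\mathbb R^{n\times n}\times\mathbb R^n$, with the Euclidean inner product. Let $A$ and $\Omega$ be the symmetric and skew parts of $G$, and from now on let $N=v-\Omega e$. Define a linear map $M(d)$ on this space by
$$M(d)Z=\Big(\tfrac{\mu_4}2G+\sigma(e,A,N)-\lambda_2(e\cdot v)\,e\otimes e,\ \ -\lambda_1N-\lambda_2Ae+\lambda_2(e\cdot Ae)\,e\Big).$$
Its entries are polynomials in $e$. Hence $M$ is bounded on $\mathbb R^n$, together with all its derivatives.

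**Lemma 1.** *There are $c>0$ and $K\ge0$ such that, for all $d$ and all $Z=(G,v)$,*
$$M(d)Z\cdot Z\ge c|Z|^2-K|v|^2 .$$
*Under (H1) one can take $K=0$.*

*Proof.* The last terms in the two components of $M(d)Z$ contribute $\mp\lambda_2(e\cdot v)(e\cdot Ae)$, and so cancel. Put $a=Ae$ and $b=\Omega e$. Then $Ge=a+b$, $G^Te=a-b$, $v=N+b$ and $|a|,|b|\le|G|$. By (2),
$$
\begin{aligned}
M(d)Z\cdot Z&=\tfrac{\mu_4}2|G|^2+\mu_1(e\cdot a)^2+(\mu_2N+\mu_5a)\cdot(a+b)\\
&\qquad+(\mu_3N+\mu_6a)\cdot(a-b)-(\lambda_1N+\lambda_2a)\cdot(N+b)\\
&=\tfrac{\mu_4}2|G|^2+\mu_1(e\cdot a)^2-\lambda_1|N|^2-2\lambda_2N\cdot a+(\mu_5+\mu_6)|a|^2 .
\end{aligned}
$$

Under (H1) this is at least $\frac{\mu_4}2|G|^2+|\lambda_1|\,|N+\frac{\lambda_2}{\lambda_1}a|^2$. That expression controls $|Z|^2$, because $|v|\le|N+\frac{\lambda_2}{\lambda_1}a|+C|G|$.

Under (H2), substitute $N=v-b$ and use
$$2|\lambda_2||a||b|\le\tfrac{(1-\delta)\mu_4}2|G|^2+(\mu_5+\mu_6)|a|^2 .$$
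The form is then at least $\frac{\delta\mu_4}2|G|^2-2|\lambda_2||v||G|$, and Young's inequality finishes the proof. ∎

The **extended system** for unconstrained $\mathbb R^n$-valued functions $u,v,d$ is
$$\dot u+\nabla p=\operatorname{div}S,\qquad\operatorname{div}u=0,\qquad\dot v=\Delta d-g,\qquad\dot d=v,\tag{5}$$
where $G=\nabla u$, $F=\nabla d$, $Z=(G,v)$ and
$$(S,g)=M(d)Z+Q,\qquad Q=\big(-F^TF,\ (|v|^2-|F|^2)\,e\big).$$
If $|d|\equiv1$, then $e=d$ and $e\cdot v=0$, so (5) is exactly (1). It therefore suffices to solve (5) with the bound (4), to show that $|d|=1$ persists, and to prove uniqueness for (5).

We write $U=(u,v,F)$. Differentiating $\dot d=v$ gives $\dot F=\nabla v-FG$.

## 3. Calculus inequalities

We use two standard facts:
$$\|f_1f_2\|_k\le C\|f_1\|_s\|f_2\|_k\qquad(0\le k\le s),\tag{6}$$
$$\|f\|_{L^4}^2\le C\|f\|_{L^n}\|\nabla f\|_0 .\tag{7}$$
Inequality (6) is the embedding $H^s\subset L^\infty$ for $k=0$ and the algebra property for $k=s$; the other cases follow by interpolation. Inequality (7) is Ladyzhenskaya's inequality for $n=2$. For $n\ge3$ it follows from Hölder's inequality and $\|f\|_{L^{2n/(n-2)}}\le C\|\nabla f\|_0$.

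**Lemma 2.**

*(a) For $|\alpha|\le s$, $\ \|\partial^\alpha(\psi f)-\psi\,\partial^\alpha f\|_0\le C\|\nabla\psi\|_s\|f\|_{s-1}$.*

*(b) Let $\phi$ be smooth and bounded together with all its derivatives, and let $\|\nabla d\|_s\le R$. Then $\|\phi(d)f\|_k\le C_{R,\phi}\|f\|_k$ for $0\le k\le s$. Moreover $\|\nabla(\phi(d))\|_s\le C_{R,\phi}\|\nabla d\|_s$.*

*(c) If $q$ is a quadratic form with constant coefficients, then $\|q(f)\|_s\le C\|f\|_s\|\nabla f\|_{s-1}$.*

*Proof.* (a) Move $\psi$ past one derivative at a time. The difference becomes a sum of terms $\partial^{\alpha'}(\partial_j\psi\,\partial^{\alpha''}f)$ with $|\alpha'|+|\alpha''|=|\alpha|-1$. Apply (6) with $k=|\alpha'|$.

(b) Use induction on $k$, for all $\phi$ at once. The case $k=0$ is clear. For the inductive step, use
$$\partial_j(\phi(d)f)=\phi(d)\,\partial_jf+\sum_i(\partial_i\phi)(d)\,(f\,\partial_jd_i)$$
and $\|f\,\partial_jd_i\|_{k-1}\le CR\|f\|_{k-1}$, which follows from (6). The last assertion follows from the chain rule and the case $k=s$.

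(c) Since $\nabla(q(f))$ is bilinear in $f$ and $\nabla f$, (6) gives the required bound for its $H^{s-1}$ norm. The $L^2$ norm of $q(f)$ is bounded by (7), because $H^s\subset L^2\cap L^\infty\subset L^n$. ∎

## 4. Existence for the extended system

### Truncation

Let $\mathbb P$ be the Leray projection, and let $J=J_m$ be the Fourier projection onto $\{|\xi|\le m\}$. Fix a real Schwartz function $\chi$ with $\hat\chi$ supported in the unit ball and $|\hat\chi|\le\hat\chi(0)=\int\chi=1$. Put $\chi_m=m^n\chi(m\,\cdot)$. We solve
$$\partial_tu=J\mathbb P(\operatorname{div}S-u\cdot\nabla u),\qquad\partial_tv=J(\Delta d-g-u\cdot\nabla v),\qquad\partial_td=J(v-Fu),\tag{8}$$
with initial data $\chi_m*(u_0,v_0,d_0)$.

This is an ordinary differential equation for $(u,v,d-\chi_m*d_0)$ in $J\mathbb PL^2\times JL^2\times JL^2$. On $JL^2$, the $L^2$ norm controls the $L^\infty$ norm and every $H^k$ norm. The right side is therefore Lipschitz on bounded sets, and there is a unique maximal solution. It satisfies $JU=U$ and $\|U(0)\|_s^2\le E_0$. Since $\|\partial_td\|_s\le C(\|U\|_s+\|U\|_s^2)$, the solution continues as long as $\|U\|_s$ stays bounded.

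### The energy estimate

For this solution put
$$X=\|U\|_s,\qquad Y=\|\nabla U\|_{s-1}+\|Z\|_{s-1},\qquad I=\langle\nabla v,F\rangle_{s-1}.$$
Integration by parts gives $\|\nabla F\|_{s-1}=\|\Delta d\|_{s-1}$. Hence
$$Y\le CX,\qquad Y\le C\big(\|Z\|_s+\|\Delta d\|_{s-1}\big),\qquad|I|\le CX^2.\tag{9}$$

**Lemma 3.** *Let $c,K$ be as in Lemma 1. There are constants $c'>0$ and $C_R$, independent of $m$, such that whenever $X\le R$,*
$$\frac{d}{dt}X^2+c\|Z\|_s^2\le2KX^2+C_RX^2Y^2,\tag{10}$$
$$\frac{d}{dt}I+c'Y^2\le C_R\big(\|Z\|_s^2+X^2Y^2\big).\tag{11}$$

*Proof.* We have $\partial_tF=J(\nabla v-u\cdot\nabla F-FG)$. Pair the equations for $u,v,F$ with $u,v,F$ in $H^s$. The projections drop out, because they are self-adjoint, $JU=U$ and $\mathbb Pu=u$. Also $\langle\Delta d,v\rangle_s+\langle\nabla v,F\rangle_s=0$. Thus
$$\frac12\frac d{dt}X^2+\langle M(d)Z,Z\rangle_s=-\langle Q,Z\rangle_s-\langle u\cdot\nabla U,U\rangle_s-\langle FG,F\rangle_s.\tag{12}$$
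There are four errors to estimate. Each is at most $C_RXY\|Z\|_s$.

1. By Lemma 2(a,b), $\|\partial^\alpha(M(d)Z)-M(d)\partial^\alpha Z\|_0\le C_RXY$ for $|\alpha|\le s$. Applying Lemma 1 pointwise to each $\partial^\alpha Z$ gives
$$\langle M(d)Z,Z\rangle_s\ge c\|Z\|_s^2-KX^2-C_RXY\|Z\|_s .$$

2. By Lemma 2(b,c), $\|Q\|_s\le C_RXY$.

3. Since $\operatorname{div}u=0$, we have $\langle u\cdot\nabla\partial^\alpha U,\partial^\alpha U\rangle_0=0$. Lemma 2(a) then gives
$$|\langle u\cdot\nabla U,U\rangle_s|\le C\|G\|_s\|\nabla U\|_{s-1}X .$$

4. In $\langle FG,F\rangle_s$, separate $\alpha=0$ from $\alpha\ne0$. Lemma 2(c) and (6) give
$$|\langle FG,F\rangle_s|\le\|G\|_0\big\||F|^2\big\|_0+C\|FG\|_s\|\nabla F\|_{s-1}\le CXY\|G\|_s .$$

Young's inequality now gives (10).

Next, $\frac d{dt}I=-\langle\partial_tv,\Delta d\rangle_{s-1}+\langle\nabla v,\nabla\partial_td\rangle_{s-1}$. Inserting (8), we get
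$$\frac d{dt}I+\|\Delta d\|_{s-1}^2=\langle g+u\cdot\nabla v,\Delta d\rangle_{s-1}+\langle\nabla v,\nabla(v-Fu)\rangle_{s-1}.$$
By (6) and Lemma 2(b,c),
$$\|g\|_s+\|u\cdot\nabla v\|_{s-1}+\|v\|_s+\|Fu\|_s\le C_R\big(\|Z\|_s+XY\big).$$
Hence $\frac d{dt}I+\frac12\|\Delta d\|_{s-1}^2\le C_R(\|Z\|_s^2+X^2Y^2)$. Add $\|Z\|_s^2$ to both sides and use (9) to obtain (11). ∎

### Uniform bounds

*Arbitrary data.* Take $R^2=2E_0+1$. While $X\le R$, the right side of (10) is at most $LX^2$ for some $L=L(R)>0$, since $Y\le CX$. Gronwall's inequality gives
$$X(t)^2+c\int_0^t\|Z\|_s^2\le e^{Lt}E_0\le2E_0\qquad\text{for }t\le T:=L^{-1}\log2.\tag{13}$$
So $X$ cannot reach $R$ by time $T$. For every $m$, the solution of (8) exists on $[0,T]$ and satisfies (13).

*Small data under (H1).* Now $K=0$. Take $R=1$, so that the constant in Lemma 3 is $C_1$. By (9) we can fix $\eta\in(0,1]$ such that $\eta|I|\le\frac12X^2$ and $\eta C_1\le c/2$. Adding $\eta$ times (11) to (10) gives
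$$\frac d{dt}(X^2+\eta I)+\frac c2\|Z\|_s^2+(\eta c'-2C_1X^2)\,Y^2\le0 .$$
Fix $r\in(0,1]$ with $2C_1r^2\le\eta c'/2$, and suppose $E_0\le\varepsilon_0:=r^2/4$. While $X\le r$, integration gives
$$X(t)^2+\int_0^t\big(c\|Z\|_s^2+\eta c'Y^2\big)\le3E_0<r^2.\tag{14}$$
So $X$ never reaches $r$. For every $m$, the solution of (8) is global and satisfies (14).

### Passing to the limit

Restore the index $m$, and work on a bounded time interval on which (13) or (14) holds. There $U_m$ and $\partial_td_m$ are bounded in $L^\infty_tH^s$. Since $s\ge2$, Lemma 2 bounds $(S_m,g_m)$ in $L^\infty_tH^1$. By (8), $\partial_tU_m$ is then bounded in $L^\infty_tL^2$.

The space $H^s$ embeds in a Hölder space, and $\|f\|_{L^\infty}\le C\|f\|_0^{1-n/(2s)}\|f\|_s^{n/(2s)}$. Therefore $(d_m,U_m)$ is bounded and equicontinuous in $(t,x)$. By Arzelà–Ascoli and a diagonal argument, a subsequence converges locally uniformly on $[0,T]\times\mathbb R^n$, or on $[0,\infty)\times\mathbb R^n$ in case (II). The limit $(d,U)$ has $F=\nabla d$ and $\operatorname{div}u=0$, and it takes the prescribed initial values.

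On bounded time intervals, $\nabla U_m\rightharpoonup\nabla U$ weakly in $L^2_{t,x}$. Each of $S$, $g$, $u\cdot\nabla u$, $u\cdot\nabla v$ and $Fu$ is affine in $\nabla U$, with coefficients continuous in $(d,U)$. Each is also bounded in $L^2_{t,x}$ along the sequence, and so converges weakly to the corresponding expression for the limit.

Since $J_m\to\mathrm{Id}$ strongly on $L^2$, the limit solves (5), with $\nabla p=(\mathrm{Id}-\mathbb P)(\operatorname{div}S-u\cdot\nabla u)$. Weak lower semicontinuity in (13) or (14) gives (3) and (4).

## 5. The constraint and uniqueness

In this section we work on a bounded time interval, and constants may depend on the solutions. For any solution of (5) in the class (3) with our initial data, the equations give $\partial_td\in L^\infty_tH^s$ and $\partial_tU\in L^\infty_tL^2$, as above. In particular $d$ and $U$ are bounded, and the $L^2$ energy identities below are justified. Also $\|\nabla u\|_{L^\infty}\in L^2_t$.

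### The constraint persists

Put
$$h=\tfrac12(|d|^2-1),\qquad w=d\cdot v=\dot h,\qquad\beta=\frac{1-|d|^2}{1+|d|^2}.$$
Then $d\cdot e=1-\beta$, $|e|^2=1-\beta^2$ and $\beta^2\le|\beta|\le2|h|$. Since $e$ is parallel to $d$, we have $d\cdot N=w$ and $(e\cdot Ae)(d\cdot e)=|e|^2\,d\cdot Ae$. Using $\Delta h=d\cdot\Delta d+|F|^2$, we find
$$\dot w-\Delta h=|v|^2-|F|^2-d\cdot g=\lambda_1w+\lambda_2\beta^2\,d\cdot Ae+\beta\,(|v|^2-|F|^2).$$
Thus $|\dot w-\Delta h|\le C(1+|G|)(|h|+|w|)$.

The functions $h$, $w$ and $\nabla h=F^Td$ vanish at $t=0$, and their first derivatives in $t$ and $x$ lie in $L^\infty_tL^2$. So $W=\|h\|_0^2+\|w\|_0^2+\|\nabla h\|_0^2$ is finite, $W(0)=0$, and
$$\frac12\frac{dW}{dt}=\langle w,h\rangle_0+\langle\dot w-\Delta h,w\rangle_0-\langle G^T\nabla h,\nabla h\rangle_0\le C\big(1+\|G\|_{L^\infty}\big)W .$$
Gronwall's inequality gives $W=0$. Hence $|d|=1$, and the solution of §4 solves (1).

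### Uniqueness

Let $(u,v,d)$ and $(u',v',d')$ solve (5) in the class (3) with the same data. Write $\tilde f=f-f'$ for the difference of corresponding quantities, and put
$$y^2=\|\tilde U\|_0^2+\|\tilde d\|_0^2,\qquad\omega=1+\|\nabla u'\|_{L^\infty}\in L^2_t .$$
The computation leading to (12), applied in $L^2$ to the difference of the equations, gives
$$\frac12\frac d{dt}\|\tilde U\|_0^2+\langle(\tilde S,\tilde g),\tilde Z\rangle_0=-\langle\tilde u\cdot\nabla U',\tilde U\rangle_0-\langle F\tilde G+\tilde FG',\tilde F\rangle_0 .$$
The maps $M$ and $e$ are Lipschitz, and $U,U'$ are bounded. Together with (6) for $k=1$, this yields
$$
\begin{aligned}
\|(\tilde S,\tilde g)-M(d)\tilde Z\|_0&=\|(M(d)-M(d'))Z'+\tilde Q\|_0\le C\omega y,\\
\|\tilde u\cdot\nabla U'\|_0&=\|\operatorname{div}(U'\otimes\tilde u)\|_0\le C\|\tilde u\|_1\le C\big(y+\|\tilde Z\|_0\big),\\
\|F\tilde G+\tilde FG'\|_0&\le C\big(\|\tilde Z\|_0+\omega y\big),\\
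\|\partial_t\tilde d\|_0&=\|\tilde v-\tilde Fu-F'\tilde u\|_0\le Cy .
\end{aligned}
$$
By Lemma 1 and Young's inequality,
$$\frac12\frac d{dt}y^2+c\|\tilde Z\|_0^2\le C\omega y\big(y+\|\tilde Z\|_0\big)\le c\|\tilde Z\|_0^2+C\omega^2y^2 .$$
Since $y(0)=0$ and $\omega^2$ is integrable, $y=0$. Every solution of (1) solves (5), so solutions of (1) are unique. This completes the proof of the theorem. ∎

## Appendix. The velocity need not be square integrable in time

This appendix is not used in the proof. It justifies the reading of [1, Theorem 1.1(II)] given in §1. By scaling we again take $\rho=1$.

In case (II), the first equation of (8) reads $\partial_tu=J_m\mathbb P\operatorname{div}(S-u\otimes u)$. Lemma 2 and $X\le1$ give $\|S-u\otimes u\|_0\le CY$. By (14) and Cauchy–Schwarz,
$$\|J_\kappa(u(t)-u(0))\|_0\le C\kappa\sqrt t\qquad(0<\kappa\le1),$$
and this bound passes to the limit $m\to\infty$.

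Take $d_0$ to be a constant unit vector, $v_0=0$, and
$$\hat u_0(\xi)=i\varepsilon\,(-\xi_2,\xi_1,0,\dots,0)\,|\xi|^{-n/2-3/4}\,\mathbf 1_{\{|\xi|\le1\}}.$$
Then $u_0$ is real and divergence free, and $E_0\le\varepsilon_0$ for small $\varepsilon>0$. Moreover $\|J_\kappa u_0\|_0=a\kappa^{1/4}$ for some $a>0$. Choosing $\kappa=1/t$ gives
$$\|u(t)\|_0\ge a\,t^{-1/4}-C\,t^{-1/2}\qquad(t\ge1).$$
Hence $u\notin L^2(0,\infty;L^2)$.
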